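\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Lug}{\mathrm{Lug}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\amp}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[2]{(#1\,|\,#2)}
\newcommand{\kk}[1]{|#1\rangle\!\rangle}
\newcommand{\bb}[1]{\langle\!\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\rs}[1]{\widehat{#1}}

\title{The Uncomputability of Tsirelson Bounds for Causal Inequalities}
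\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the largest violation of a causal inequality that quantum theory allows when no causal order is imposed on the parties. We prove that it is uncomputable, already for two parties and up to a fixed additive error. Hence no algorithm, and in particular no semidefinite hierarchy, produces upper bounds that always converge to it. We also prove that the set of correlations generated by two-party process matrices is not closed.

The proofs track the worlds in which each wire between two parties is enabled. Forcing a wire to be enabled in some worlds disables a wire in others, and this turns parties who are free to communicate into the players of a Bell test. With three parties the reduction is exact: the product of the Lugano correlation with a bipartite correlation $p$ comes from a process matrix if and only if $p$ comes from a shared quantum state.
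\end{abstract}

\maketitle

\section{Introduction}

An experiment shared between several laboratories can be summarized by its correlation, that is, by the probabilities of the outcomes given the settings. An assumption on how the laboratories are connected then becomes a set of correlations, and a test of this assumption becomes an inequality. To know what a physical theory permits, one has to determine how far it can violate such inequalities.

\medskip
\noindent\textbf{Two Families of Inequalities.}
Bell inequalities test the assumption that the parties only share random bits. Their largest quantum violations are called Tsirelson bounds \cite{Tsi}. \emph{Causal inequalities} \cite{OCB,BAFCB} test the weaker assumption that the parties act one after the other, with unlimited communication from earlier to later parties. They can be violated by \emph{process matrices} \cite{OCB}, which describe all consistent ways of connecting quantum laboratories without a global order. We refer to \cite{Review} for a survey. Determining the largest violation, over all processes and all local operations of any finite dimension, has been an open problem since causal inequalities were introduced \cite{Bru,LC}.

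\medskip
\noindent\textbf{Known Bounds and the Remaining Obstacle.}
Lower bounds come from numerical searches in fixed dimension \cite{BAFCB}. The strongest general method that we know for upper bounds is due to Liu and Chiribella \cite{LC}. It is a semidefinite program, which is exact for a class of inequalities that includes the one of \cite{OCB}. This leaves the question of whether some method determines the bound for every inequality.

For Bell inequalities the answer is negative, by the theorem $\mathsf{MIP}^*=\mathsf{RE}$ \cite{JNVWY}. Causal inequalities do not inherit this answer, because a process can carry messages. Every no-signalling correlation, quantum or not, can be produced by parties who act in a fixed order. The whole difficulty of the Bell scenario is thus hidden inside the polytope of causal correlations. To expose it, one has to rule out communication from the observed statistics alone, including communication that leaves no trace in the marginals.

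\medskip
\noindent\textbf{Wires and Worlds.}
Our way of doing so can be described in the vocabulary of the Many-Worlds Calculus of Chardonnet, de~Visme, Valiron and Vilmart \cite{MW}. That language describes a computation without ordering its boxes. Each wire is labeled by the set of \emph{worlds} in which it is enabled, and a single occurrence of a box may belong to many worlds. Systems are combined by tensor product within a world, and worlds are combined additively.

We consider an unknown process, for which such labels have to be inferred. Collecting amplitudes over worlds, with signs that depend on the world, shows that the two wires between a pair of parties correspond to orthogonal vectors. A fully enabled wire therefore disables the opposite one. Since each local operation belongs to several worlds, this information travels to worlds in which it could not have been obtained directly. We borrow this terminology from \cite{MW}, and do not need its equational theory.

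\medskip
\noindent\textbf{Contributions.}
We settle the question negatively. From a Turing machine, we compute a two-party game whose value over process matrices is $(4+\sqrt2)/6$ if the machine halts, and is smaller by at least $10^{-4}$ otherwise (Theorem~\ref{thm:main}). Consequently there is no convergent hierarchy of computable upper bounds, and no computable bound on the dimension needed to approach the optimum (Corollary~\ref{cor:hierarchy}). For some two-party inequality the optimum is attained in no finite dimension (Theorem~\ref{thm:closed}).

With three parties, we identify the set of quantum Bell correlations with an affine section of the set of process correlations (Theorem~\ref{thm:embedding}). Membership in the closure of the latter is then undecidable for fixed numbers of settings and outcomes (Theorem~\ref{thm:fixed}). Moreover, the three-party value remains uncomputable if only purifiable processes are allowed (Remark~\ref{rem:pure}).

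\section{Processes and Their Worlds}

All Hilbert spaces are finite dimensional, with no bound on the dimension. Inner products are antilinear on the left, and $d(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$ is the trace distance.

\subsection{Operations and Processes}

A party has an input space $I$ and an output space $O$, each with a fixed basis. We use the Choi representation, and call any operator $\kappa$ on $I\otimes O$, positive or not, an \emph{operation}. Its \emph{effect} is the operator $e(\kappa)=(\Tr_O\kappa)^T$ on $I$. A \emph{channel} is a positive semidefinite operation with effect $\one$. An \emph{instrument} is a finite family $(\kappa_a)_a$ of positive semidefinite operations whose sum is a channel. For an operator $M$ on $I$, we put
\[ \rs M=M^T\otimes\proj0 .\]
This operation has effect $M$ and a fixed output, and it is positive when $M$ is.

\begin{defi}[Process \cite{OCB}]
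A \emph{process} for $n$ parties is an operator $W\geq0$ on $\bigotimes_j(I_j\otimes O_j)$ such that the multilinear form
\[\omega(\kappa_1,\dots,\kappa_n)=\Tr\big[W(\kappa_1\otimes\dots\otimes\kappa_n)\big]\]
takes the value $1$ whenever all the $\kappa_j$ are channels.
\end{defi}

Two constructions preserve processes. First, fixing a channel for one party leaves a process for the others. Second, a shared state $\rho$ can be added to the inputs, which gives $W\otimes\rho^T$. This operator is positive. It is normalized when $\rho$ is a product state, since a channel with part of its input fixed is a channel. The general case follows because every state is a real affine combination of product states.

\begin{exa}[The Process of Oreshkov, Costa and Brukner]\label{ex:ocb}
Let all four spaces of Alice and Bob be qubits, let $X,Z$ be the Pauli matrices, and put
\[W_{\mathrm{OCB}}=\tfrac14\Big(\one+\tfrac1{\sqrt2}\big(Z_{O_A}Z_{I_B}+Z_{I_A}X_{I_B}Z_{O_B}\big)\Big).\]
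The two Pauli strings anticommute, so $W_{\mathrm{OCB}}\ge0$. Each string acts as $Z_I\otimes\one_O$ on one party, and so contributes zero on channels. Hence $W_{\mathrm{OCB}}$ is a process.

To send $x\in\{\pm1\}$, Alice applies the channel $\one\otimes\frac12(\one+xZ)$. To send $y\in\{\pm1\}$, Bob applies the channel $\frac12(\one+y\,X\otimes Z)$. To receive, either party applies the instrument $\frac12(\one+oZ)\otimes\proj0$, with outcome $o\in\{\pm1\}$. Taking traces shows that, in both directions, $o$ equals the sign that was sent with probability $\frac12(1+\frac1{\sqrt2})$.
\end{exa}

\subsection{Correlations and Games}

A \emph{scenario} gives each party finitely many settings, each with finitely many outcomes. A process, together with one instrument $(\kappa^{x_j}_{j,a_j})_{a_j}$ for each party $j$ and each of its settings $x_j$, produces the correlation
\[P(a_1,\dots,a_n\,|\,x_1,\dots,x_n)=\omega(\kappa^{x_1}_{1,a_1},\dots,\kappa^{x_n}_{n,a_n}).\]
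We write $\cP$ for the set of these \emph{process correlations} in a given scenario, and $\overline\cP$ for its closure.

A \emph{game} $H$ consists of a rational probability distribution on tuples of settings and a winning predicate on settings and outcomes. Its \emph{value} $\val(H)$ is the supremum of the winning probability over $\cP$. Bounding the winning probability of causally ordered parties gives a causal inequality, and $\val(H)$ is the Tsirelson bound of this inequality.

A bipartite correlation is \emph{quantum} if it has the form
\[p(a,b|s,t)=\langle\varphi|E^s_a\otimes F^t_b|\varphi\rangle\]
for a unit vector $\varphi$ and POVMs $E^s,F^t$. We write $\cQ$ for the set of quantum correlations and $\overline\cQ$ for its closure. The letter $G$ always denotes a two-player game with questions $(s,t)\in S\times T$ drawn from a distribution $\pi$, and with answers $a,b$. We discard the questions whose marginal probability is zero. The \emph{entangled value} $\val^*(G)$ is the supremum of the winning probability over $\cQ$. A \emph{perfect strategy} is an element of $\cQ$ that wins with probability~$1$.

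\subsection{Amplitudes Indexed by Worlds}\label{sec:worlds}

Until the end of Section~\ref{sec:disable}, we fix a process for two parties, Alice and Bob.

For a linear map $K\colon I\to O$, let $\kk K=\sum_i|i\rangle\otimes K|i\rangle$. We use the same letters for finite families $K=(K_k)_k$ of such maps, and write $KA=(K_kA)_k$ and $\|K\|=\|\sum_kK_k^\dagger K_k\|^{1/2}$. Two families with the same index set define an operation
\[\op KJ=\sum_k\kk{J_k}\bb{K_k},\qquad\text{with effect}\qquad e\op KJ=\sum_kK_k^\dagger J_k .\]
Every positive operation equals $\op KK$ for some \emph{Kraus family} $K$.

A \emph{world} is a choice, for each party, of a setting and of one Kraus operator for this setting. We take a tensor product within each world and keep different worlds in orthogonal summands. For families $K$ of Alice and $L$ of Bob, this gives the vector
\[\amp{K,L}=\bigoplus_{k,l}W^{1/2}\big(\kk{K_k}\otimes\kk{L_l}\big).\]
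By construction,
\begin{equation}\label{eq:gram}
\big\langle\amp{K,L},\amp{K',L'}\big\rangle=\omega\big(\op K{K'},\op L{L'}\big).
\end{equation}

We also define linear maps $\rho_B$ and $\rho_A$, from the operations of one party to the operators on the input of the other, by
\[\Tr[\rho_B(\kappa)M]=\omega(\kappa,\rs M),\qquad \Tr[\rho_A(\lambda)N]=\omega(\rs N,\lambda).\]
They send positive operations to positive operators, and channels to states. We regard $\rho_B$ as the \emph{wire} from Alice to Bob. It is \emph{disabled} on a set of channels if it is constant on this set.

The following lemma restates the usual linear constraints on process matrices \cite{OCB,Witness} in the form that we need.

\begin{lem}\label{lem:basic}
The following statements hold, also with the parties exchanged.
\begin{enumerate}
\item If $e(\kappa)\in\{0,\one\}$ and $e(\lambda)=0$, then $\omega(\kappa,\lambda)=0$.
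\item If $e(\kappa)\in\{0,\one\}$, then $\omega(\kappa,\lambda)=\Tr[\rho_B(\kappa)e(\lambda)]$ for every operation $\lambda$.
\item If $\kappa,\lambda\geq0$, then $\omega(\kappa,\lambda)\leq\Tr[\rho_B(\kappa)e(\lambda)]+\Tr[\rho_A(\lambda)e(\kappa)]$.
\item If $\|K\|\leq1$ and $\|L\|\leq1$, then $\|\amp{K,L}\|\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If an operation has effect $0$, so do its Hermitian real and imaginary parts. Adding a small multiple of either part to the positive definite channel $\one/\dim O$ gives a channel. Operations of effect $0$ are therefore linear combinations of differences of channels. An operation of effect $\one$ is a channel plus an operation of effect $0$. The claim follows since $\omega$ is constant on pairs of channels.

(2) Let $F=e(\lambda)$ and apply (1) to $\kappa$ and $\lambda-\rs F$.

(3) Let $E=e(\kappa)$ and $F=e(\lambda)$. By (1), $\omega(\kappa-\rs E,\lambda-\rs F)=0$. Hence
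\[\omega(\kappa,\lambda)=\omega(\kappa,\rs F)+\omega(\rs E,\lambda)-\omega(\rs E,\rs F),\]
and $\omega(\rs E,\rs F)\geq0$.

(4) Put $N=\one-e\op KK\ge0$. Then $\op KK+\rs N$ is a channel that dominates $\op KK$. The same holds for $L$, and we conclude by \eqref{eq:gram} and $W\geq0$.
\end{proof}

\section{Disabling a Wire}\label{sec:disable}

\subsection{Orthogonality of the Two Directions}

The first inequality below is a form of the circular bound of Liu and Chiribella \cite{LC}. We prove it on amplitudes, because we also need to know what near-equality implies in each world.

\begin{prop}[Two-Way Signalling]\label{prop:twoway}
For $x,y\in\{\pm1\}$, let $\kappa^x=\op{K^x}{K^x}$ be channels of Alice and $\lambda^y=\op{L^y}{L^y}$ be channels of Bob. Let $A$ and $B$ be Hermitian operators of norm at most $1$ on $I_A$ and $I_B$. With $x,y$ uniform and independent, put
\[\alpha=\E_y\,y\Tr[\rho_A(\lambda^y)A],\qquad \beta=\E_x\,x\Tr[\rho_B(\kappa^x)B],\]
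\[r_{xy}=\sqrt2\,\amp{K^x,L^y}-y\,\amp{K^xA,L^y}-x\,\amp{K^x,L^yB}.\]
Then $\alpha^2+\beta^2\leq1$ and $\E_{x,y}\|r_{xy}\|^2\leq2\sqrt2\,(\sqrt2-\alpha-\beta)$.
\end{prop}

\begin{proof}
We collect all the worlds in three vectors:
\[u=\tfrac12\bigoplus_{x,y}\amp{K^x,L^y},\qquad v=\tfrac12\bigoplus_{x,y}y\,\amp{K^xA,L^y},\qquad w=\tfrac12\bigoplus_{x,y}x\,\amp{K^x,L^yB}.\]
We have $\|u\|=1$, and $\|v\|,\|w\|\leq1$ by Lemma~\ref{lem:basic}(4). The operation $\op{K^x}{K^xA}$ has effect $A$, so \eqref{eq:gram} and Lemma~\ref{lem:basic}(2) give $\langle u,v\rangle=\alpha$. Likewise $\langle u,w\rangle=\beta$. Next,
\[\langle v,w\rangle=\omega\Big(\E_x\,x\,\op{K^xA}{K^x},\ \E_y\,y\,\op{L^y}{L^yB}\Big).\]
The two arguments have effects $\E_x\,xA=0$ and $\E_y\,yB=0$, so $\langle v,w\rangle=0$ by Lemma~\ref{lem:basic}(1). Therefore
\[\alpha^2+\beta^2=\langle u,\alpha v+\beta w\rangle\leq\sqrt{\alpha^2+\beta^2},\]
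and $\E\|r_{xy}\|^2=\|\sqrt2\,u-v-w\|^2\leq4-2\sqrt2\,(\alpha+\beta)$.
\end{proof}

\begin{cor}[An Enabled Wire Disables the Opposite One]\label{cor:disable}
Suppose that Bob has two channels which some measurement of Alice's input tells apart, with two error probabilities whose sum is at most $\gamma$. Then
\[d\big(\rho_B(\kappa),\rho_B(\kappa')\big)\leq\sqrt{2\gamma}\]
for \emph{all} channels $\kappa,\kappa'$ of Alice.
\end{cor}

\begin{proof}
We may assume $\gamma\leq1$. Take for $A$ the difference of the two POVM elements of the measurement, so that $\alpha\geq1-\gamma$. Take $\kappa^{+1}=\kappa$, $\kappa^{-1}=\kappa'$, and for $B$ the sign of $\rho_B(\kappa)-\rho_B(\kappa')$. Then $\beta$ is the distance to be bounded, and $\beta^2\leq1-(1-\gamma)^2\leq2\gamma$.
\end{proof}

\subsection{From Disabled Wires to Bell Strategies}

We now show that parties whose wires are disabled are constrained by the entangled value. We start with a robust form of the standard steering theorem.

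\begin{lem}\label{lem:steer}
Let $\sigma^s_a\geq0$ be operators on a space $\mathcal H$ such that each $\rho_s=\sum_a\sigma^s_a$ is a state. Let $\rho$ be a state and let $F^t$ be POVMs on $\mathcal H$. There is $q\in\cQ$ such that, for all $s,t$, the distributions $q(\cdot,\cdot|s,t)$ and $(\Tr[\sigma^s_aF^t_b])_{a,b}$ are at total variation distance at most $\sqrt{2d(\rho_s,\rho)}$.
\end{lem}

\begin{proof}
Let $\varphi\in\mathcal H\otimes\mathcal H$ be a unit vector whose second marginal is $\rho$. By Uhlmann's theorem and the Fuchs--van de Graaf inequality \cite{Wat}, there is a unit vector $\varphi_s$ in the same space, with second marginal $\rho_s$, such that $|\langle\varphi,\varphi_s\rangle|\geq1-d(\rho_s,\rho)$. Every decomposition of a state into positive operators is obtained by measuring the other half of a purification \cite{HJW,Wat}. So there is a POVM $E^s$ with
\[\langle\varphi_s|E^s_a\otimes M|\varphi_s\rangle=\Tr[\sigma^s_aM]\qquad\text{for all }M.\]
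Let $q$ be given by $\varphi$, the $E^s$ and the $F^t$. The pure states $\varphi$ and $\varphi_s$ are at trace distance $(1-|\langle\varphi,\varphi_s\rangle|^2)^{1/2}\leq\sqrt{2d(\rho_s,\rho)}$, which proves the claim.
\end{proof}

\begin{prop}\label{prop:bell}
Let Alice and Bob play $G$ with instruments $(\kappa^s_a)_a$ and $(\lambda^t_b)_b$, whose sums are $\kappa^s$ and $\lambda^t$. For states $\rho$ on $I_B$ and $\rho'$ on $I_A$, put
\[\Delta_B=\E_s\,d(\rho_B(\kappa^s),\rho),\qquad\Delta_A=\E_t\,d(\rho_A(\lambda^t),\rho').\]
Then they win with probability at most $2\val^*(G)+\sqrt{2\Delta_A}+\sqrt{2\Delta_B}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}(3),
\[\omega(\kappa^s_a,\lambda^t_b)\leq\Tr[\rho_B(\kappa^s_a)e(\lambda^t_b)]+\Tr[\rho_A(\lambda^t_b)e(\kappa^s_a)].\]
Sum over the winning answers and average over the questions. By Lemma~\ref{lem:steer} with $\sigma^s_a=\rho_B(\kappa^s_a)$, and by concavity of the square root, the first term contributes at most $\val^*(G)+\sqrt{2\Delta_B}$. The second term is symmetric.
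\end{proof}

\section{Three Parties and the Lugano Process}\label{sec:three}

Corollary~\ref{cor:disable} disables one wire by enabling the other, whereas Proposition~\ref{prop:bell} needs both to be disabled. A third party, Charlie, provides enough worlds to achieve this.

\begin{exa}[The Lugano Process \cite{BW}]\label{ex:lugano}
For \emph{votes} $x,y,z\in\{0,1\}$, let $f=(f_A,f_B,f_C)$ be given by
\[f_A=(1-y)z,\qquad f_B=(1-z)x,\qquad f_C=(1-x)y.\]
On three input qubits and three output qubits, put
\[W_{\Lug}=\sum_{o\in\{0,1\}^3}\proj{f(o)}_I\otimes\proj o_O.\]
If the channel of party $j$ sends the basis state $i$ to the basis state $o_j$ with probability $T_j(o_j|i)$, the total probability is $\sum_o\prod_jT_j(o_j|f_j(o))$. At most one $f_j(o)$ equals $1$, so the summand is
\[\prod_jT_j(o_j|0)+\sum_jf_j(o)\big(T_j(o_j|1)-T_j(o_j|0)\big)\prod_{l\neq j}T_l(o_l|0).\]
As $f_j$ does not depend on $o_j$, the $j$-th correction vanishes when summed over $o_j$. The total is $1$, so $W_{\Lug}$ is a process. Its description by wires labeled with worlds can be found in \cite{MW}.
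\end{exa}

We now place a Bell scenario next to the votes. Alice has settings $(x,s)$ and outcomes $(i,a)$, Bob has settings $(y,t)$ and outcomes $(j,b)$, and Charlie has setting $z$ and outcome $k$. Here $i,j,k$ are bits.

\begin{defi}
For a bipartite correlation $p$, let $\Lug\otimes p$ be the correlation in which $(i,j,k)=f(x,y,z)$ with certainty and $(a,b)$ has law $p(\cdot,\cdot|s,t)$.

For a game $G$, let $G^{(3)}$ be the three-party game in which $(s,t)$ is drawn from $\pi$ and the votes are uniform and independent. The parties win if $(i,j,k)=f(x,y,z)$ and $(a,b)$ wins $G$ on $(s,t)$.
\end{defi}

Causally ordered parties win $G^{(3)}$ with probability at most $3/4$, since the first to act has to guess a bit that equals $1$ with probability $1/4$.

\subsection{Transport Between Worlds}

Consider an arbitrary process in which the parties output $f(x,y,z)$. Table~\ref{tab:wires} lists the wires that it must enable, and those that Corollary~\ref{cor:disable} then disables.

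\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Set of worlds & Required output & Enabled wire & Disabled wire\\
\hline
$z=0$ & $j=x$ & Alice $\to$ Bob & Bob $\to$ Alice\\
$z=1$ & $i=1-y$ & Bob $\to$ Alice & Alice $\to$ Bob\\
$x=0$ & $k=y$ & Bob $\to$ Charlie & Charlie $\to$ Bob\\
\hline
\end{tabular}
\medskip
\caption{Wires Enabled and Disabled by the Lugano Correlation}\label{tab:wires}
\end{table}

When $z=0$, the wire from Alice to Bob carries $x$, and one might expect it to carry $s$ as well. However, when $x=0$, the third row says that Bob's input is the same as in the worlds where $z=1$. In those worlds, the second row says that it does not depend on Alice. The next lemma makes this argument quantitative.

\begin{lem}\label{lem:lugano}
Consider any three-party process and instruments in the above scenario, with channels $\kappa^{xs},\lambda^{yt},\mu^z$. Suppose that $(i,j,k)\neq f(x,y,z)$ with probability at most $\varepsilon$, for uniform votes and $(s,t)\sim\pi$. Then, in the two-party process obtained by fixing $\mu^0$:
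\begin{enumerate}
\item $d(\rho_A(\lambda),\rho_A(\lambda'))\leq4\sqrt\varepsilon$ for all channels $\lambda,\lambda'$ of Bob;
\item there is a state $\rho$ with $\E_s\,d(\rho_B(\kappa^{0s}),\rho)\leq8\sqrt\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varepsilon_{st}$ be the error probability given $(s,t)$, and let $\varepsilon_s$ be the error probability given $s$. For fixed $(s,t)$, the error probabilities of two distinct triples of votes sum to at most $8\varepsilon_{st}$. Choose $(s_0,t_0)$ with $\varepsilon_{s_0t_0}\leq\varepsilon$.

Fix $\mu^0$. With the setting $(0,t_0)$, Bob's bit $j$ tells $\kappa^{0s_0}$ from $\kappa^{1s_0}$, with errors summing to at most $8\varepsilon$. Corollary~\ref{cor:disable}, with the parties exchanged, gives (1).

For (2), write $\rho_B(\kappa,\mu)$ for the state defined by $\Tr[\rho_B(\kappa,\mu)M]=\omega(\kappa,\rs M,\mu)$. It is Bob's input state both in the process obtained by fixing $\mu$ and in the one obtained by fixing $\kappa$.

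Fix $\mu^1$. With the setting $(0,s_0)$, Alice's bit $i$ tells $\lambda^{0t_0}$ from $\lambda^{1t_0}$, with errors summing to at most $8\varepsilon$. Put $\rho=\rho_B(\kappa^{0s_0},\mu^1)$. By Corollary~\ref{cor:disable}, for every $s$,
\[d\big(\rho_B(\kappa^{0s},\mu^1),\rho\big)\leq4\sqrt\varepsilon.\]

Finally fix $\kappa^{0s}$, and choose $t$ with $\varepsilon_{st}\leq\varepsilon_s$. With the setting $z=0$, Charlie's bit $k$ tells $\lambda^{0t}$ from $\lambda^{1t}$, with errors summing to at most $8\varepsilon_s$. Corollary~\ref{cor:disable}, with Charlie in the role of Alice, gives
\[d\big(\rho_B(\kappa^{0s},\mu^0),\rho_B(\kappa^{0s},\mu^1)\big)\leq4\sqrt{\varepsilon_s}.\]
We conclude by the triangle inequality and $\E_s\sqrt{\varepsilon_s}\leq\sqrt\varepsilon$.
\end{proof}

\subsection{The Exact Embedding}

\begin{thm}[Embedding]\label{thm:embedding}
For every bipartite correlation $p$,
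\[\Lug\otimes p\in\cP\iff p\in\cQ,\qquad\qquad\Lug\otimes p\in\overline\cP\iff p\in\overline\cQ.\]
\end{thm}

\begin{proof}
Let $p\in\cQ$ be given by $\varphi,E^s,F^t$, and add the state $\varphi$ to $W_\Lug$. Each party measures its input qubit in the standard basis, reports the result and outputs its vote. Alice and Bob also measure $\varphi$ with $E^s$ and $F^t$. This produces $\Lug\otimes p$. Taking limits, we obtain both implications from right to left.

Conversely, let $P_n\in\cP$ converge to $\Lug\otimes p$. We apply Lemma~\ref{lem:lugano} to a realization of $P_n$, with $\pi$ uniform. The errors $\varepsilon_n$ tend to $0$. Fix $\mu^0$, and let $(\kappa^s_a)_a$ and $(\lambda^t_b)_b$ be the instruments for the votes $x=y=0$, with the bits $i,j$ summed out. Then $p_n(a,b|s,t)=\omega(\kappa^s_a,\lambda^t_b)$ converges to $p(a,b|s,t)$.

Fix $t$ and $b$, and put $F=e(\lambda^t_b)$. The operation $\lambda'=\lambda^{0t}-\lambda^t_b+\rs F$ is a channel. By Lemma~\ref{lem:basic}(2),
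\[p_n(a,b|s,t)-\Tr[\rho_B(\kappa^s_a)F]=\omega(\kappa^s_a,\lambda^{0t}-\lambda')=\Tr\big[(\rho_A(\lambda^{0t})-\rho_A(\lambda'))\,e(\kappa^s_a)\big].\]
By Lemma~\ref{lem:lugano}(1), this has modulus at most $4\sqrt{\varepsilon_n}$. By Lemma~\ref{lem:lugano}(2), we have $d(\rho_B(\kappa^{0s}),\rho)\leq8|S|\sqrt{\varepsilon_n}$ for every $s$. Lemma~\ref{lem:steer} then yields $q_n\in\cQ$ with
\[|p_n(a,b|s,t)-q_n(a,b|s,t)|\leq4\sqrt{\varepsilon_n}+4|S|^{1/2}\varepsilon_n^{1/4}\]
for all $a,b,s,t$. This bound does not involve the dimensions, so $p\in\overline\cQ$. If $\Lug\otimes p\in\cP$, we take $P_n$ constant. Then $\varepsilon_n=0$ and $p=q_n\in\cQ$.
\end{proof}

\begin{exa}
Let $p$ be the Popescu--Rohrlich box, whose outputs are uniform bits with $a\oplus b=st$. It belongs to $\cP$, since Alice can choose $a$ and send $(a,s)$ to Bob. The Lugano correlation also belongs to $\cP$. Their product does not even belong to $\overline\cP$, although $p$ is no-signalling, because $p$ exceeds Tsirelson's bound \cite{Tsi}.
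\end{exa}

\begin{prop}\label{prop:three}
If $\val^*(G)=1$, then $\val(G^{(3)})=1$. If $\val^*(G)\leq1/100$, then $\val(G^{(3)})\leq1-10^{-4}$.
\end{prop}

\begin{proof}
The first claim follows from Theorem~\ref{thm:embedding}. For the second, suppose that some process correlation loses with probability at most $\varepsilon=10^{-4}$. On the votes $(0,0,0)$, Alice and Bob win $G$ with probability at least $1-8\varepsilon$. By Lemma~\ref{lem:lugano}, Proposition~\ref{prop:bell} applies with $\Delta_A\leq4\sqrt\varepsilon=0.04$ and $\Delta_B\leq8\sqrt\varepsilon=0.08$. It bounds the same probability by $0.02+\sqrt{0.08}+\sqrt{0.16}<0.71$, a contradiction.
\end{proof}

\section{Two Parties}\label{sec:two}

With two parties, we cannot fully enable both wires. We instead ask Alice and Bob to reach equality in Proposition~\ref{prop:twoway} with $\alpha=\beta=1/\sqrt2$. Each wire then carries one noisy bit, and we show that it can carry nothing about the questions.

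\begin{defi}
For a game $G$, the two-party game $G^{(2)}$ is played as follows. The referee draws $(s,t)\sim\pi$ and independent uniform signs $x,y\in\{\pm1\}$, and chooses one of the following rounds uniformly.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
Alice's setting & Bob's setting & Winning condition\\
\hline
$(x,s)$ & $(y,t)$ & the outcomes $(a,b)$ win $G$ on $(s,t)$\\
$\mathsf{read}$ & $(y,t)$ & Alice's outcome is $y$\\
$(x,s)$ & $\mathsf{read}$ & Bob's outcome is $x$\\
\hline
\end{tabular}
\end{center}
The setting $\mathsf{read}$ has outcomes $\pm1$. We put $\tau=(4+\sqrt2)/6\approx0.902$.
\end{defi}

Causally ordered parties win $G^{(2)}$ with probability at most $5/6$, since the first to act cannot read the other's sign.

\begin{prop}[Completeness]\label{prop:complete}
If $\val^*(G)=1$, then $\val(G^{(2)})\geq\tau$.
\end{prop}

\begin{proof}
Take a quantum strategy that wins $G$ with probability $g$, and add its state to $W_{\mathrm{OCB}}$. The parties send and read signs as in Example~\ref{ex:ocb}, and answer $s,t$ by measuring the added state. They win with probability $(g+1+1/\sqrt2)/3$, which tends to $\tau$ as $g\to1$.
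\end{proof}

\subsection{Rigidity}

Fix any process and instruments for $G^{(2)}$. Let $K^{xs}_a$ be a Kraus family for Alice's outcome $a$ under the setting $(x,s)$. Let $K^{xs}$ be the concatenation of these families over $a$, and put $\kappa^{xs}=\op{K^{xs}}{K^{xs}}$. Define $L^{yt}_b$, $L^{yt}$ and $\lambda^{yt}$ similarly for Bob. Let $A$ be the effect of Alice's outcome $+1$ under $\mathsf{read}$ minus the effect of her outcome $-1$, and define $B$ similarly.

Let $g$ be the probability of winning the first round. By Lemma~\ref{lem:basic}(2), the other two rounds are won with probabilities $(1+\alpha)/2$ and $(1+\beta)/2$, where
\[\alpha=\E_{y,t}\,y\Tr[\rho_A(\lambda^{yt})A],\qquad\beta=\E_{x,s}\,x\Tr[\rho_B(\kappa^{xs})B].\]
These numbers depend only on the marginals of $\pi$. In the expectations below, $s,s',t,t'$ are therefore drawn \emph{independently} from these marginals. Put
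\[r_{xyst}=\sqrt2\,\amp{K^{xs},L^{yt}}-y\,\amp{K^{xs}A,L^{yt}}-x\,\amp{K^{xs},L^{yt}B},\qquad\eta=\big(\E\|r_{xyst}\|^2\big)^{1/2}.\]
Applying Proposition~\ref{prop:twoway} for each $(s,t)$ and averaging gives $\eta^2\leq2\sqrt2(\sqrt2-\alpha-\beta)$. Hence
\begin{equation}\label{eq:deficit}
\tau-\Pr[\text{win }G^{(2)}]=\frac{1-g}3+\frac{\sqrt2-\alpha-\beta}6\ \geq\ \frac{1-g}3+\frac{\eta^2}{12\sqrt2}.
\end{equation}
In particular, $\val(G^{(2)})\leq\tau$ for every $G$.

\begin{lem}[Rigidity]\label{lem:rigid}
Fix $x,s,s',t$. Let $J$ and $J'$ be families of norm at most $1$, indexed like $K^{xs}$ and $K^{xs'}$, such that
\[\delta=\op{K^{xs}}J-\op{K^{xs'}}{J'}\]
has effect $0$. Then
\[(\sqrt2-1)\,\|\rho_B(\delta)\|_1\leq\E_y\big(\|r_{xyst}\|+\|r_{xys't}\|\big).\]
The same holds with the parties exchanged.
\end{lem}

\begin{proof}
Put $D=\rho_B(\delta)$, and choose a unitary $M$ on $I_B$ with $\Tr[DM]=\|D\|_1$. The operation
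\[\delta'=\op{K^{xs}A}J-\op{K^{xs'}A}{J'}\]
has effect $A\,e(\delta)=0$. For each $y$, write $L=L^{yt}$ and put
\[c_y=\big\langle r_{xyst},\amp{J,LM}\big\rangle-\big\langle r_{xys't},\amp{J',LM}\big\rangle.\]
By Lemma~\ref{lem:basic}(4), $|c_y|\leq\|r_{xyst}\|+\|r_{xys't}\|$. Expanding with \eqref{eq:gram}, and then using Lemma~\ref{lem:basic}(2), we get
\begin{align*}
c_y&=\sqrt2\,\omega\big(\delta,\op L{LM}\big)-y\,\omega\big(\delta',\op L{LM}\big)-x\,\omega\big(\delta,\op{LB}{LM}\big)\\
&=\sqrt2\,\Tr[DM]-y\Tr[\rho_B(\delta')M]-x\Tr[DBM].
\end{align*}
None of the three traces depends on $y$, so the middle term cancels between the two values of $y$. As $|\Tr[DBM]|\leq\|D\|_1$, we obtain $|\E_y\,c_y|\geq(\sqrt2-1)\|D\|_1$.
\end{proof}

\subsection{Soundness}

\begin{prop}[Soundness]\label{prop:sound}
If $\val^*(G)\leq1/100$, then $\val(G^{(2)})\leq\tau-10^{-4}$.
\end{prop}

\begin{proof}
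Apply Lemma~\ref{lem:rigid} with $J=K^{xs}$ and $J'=K^{xs'}$, so that $\delta=\kappa^{xs}-\kappa^{xs'}$. Averaging over $x,s,s',t$ gives
\[\E\,d\big(\rho_B(\kappa^{xs}),\rho_B(\kappa^{xs'})\big)\leq\frac\eta{\sqrt2-1}\leq\frac52\,\eta .\]
The same bound holds for $\E\,d(\rho_A(\lambda^{yt}),\rho_A(\lambda^{yt'}))$.

For each $x,y,s',t'$, apply Proposition~\ref{prop:bell} to the instruments with signs $x,y$, taking $\rho=\rho_B(\kappa^{xs'})$ and $\rho'=\rho_A(\lambda^{yt'})$. Averaging and using concavity, we obtain
\[g\leq2\val^*(G)+2\sqrt{5\eta}.\]
If $\eta\leq1/24$, then $g\leq0.02+2\sqrt{5/24}<0.94$, and the right-hand side of \eqref{eq:deficit} exceeds $0.02$. If $\eta>1/24$, it exceeds $1/(24^2\cdot12\sqrt2)>10^{-4}$.
\end{proof}

The factor $2$ in this argument disappears when the optimum is reached exactly.

\begin{prop}[Attainment]\label{prop:attain}
If some element of $\cP$ wins $G^{(2)}$ with probability $\tau$, then $G$ has a perfect strategy.
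\end{prop}

\begin{proof}
By \eqref{eq:deficit}, $g=1$ and every $r_{xyst}$ is zero. Fix $x=y=+1$ and omit these signs from the notation. Choose questions $s_0,t_0$, and define an operator $R$ on $I_A\otimes I_B$ by
\[\Tr[R(N\otimes M)]=\omega\big(\op{K^{s_0}}{K^{s_0}N},\op{L^{t_0}}{L^{t_0}M}\big).\]
We have $\Tr R=1$, so $R\neq0$.

Let $E^s_a=e\op{K^s_a}{K^s_a}$ and $F^t_b=e\op{L^t_b}{L^t_b}$, and let $N,M$ have norm at most $1$. After padding with zeros, the operation $\op{K^s_a}{K^s_aN}$ has the form $\op{K^s}J$ with $\|J\|\leq1$. Its effect is $E^s_aN$, which is also the effect of $\op{K^{s_0}}{K^{s_0}E^s_aN}$. By Lemma~\ref{lem:rigid}, the difference $\delta$ of these two operations has $\rho_B(\delta)=0$. By Lemma~\ref{lem:basic}(2), $\omega(\delta,\lambda)=0$ for every $\lambda$, so one operation may replace the other in $\omega$. The same holds on Bob's side. Hence
\[\Tr\big[R\,(E^s_aN\otimes F^t_bM)\big]=\big\langle\amp{K^s_a,L^t_b},\amp{K^s_aN,L^t_bM}\big\rangle.\]

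Suppose that $\pi(s,t)>0$ and that $(a,b)$ loses on $(s,t)$. Since $g=1$, the probability $\|\amp{K^s_a,L^t_b}\|^2$ is zero. The above trace then vanishes for all $N$ and $M$, so $R(E^s_a\otimes F^t_b)=0$. Any unit vector $\varphi$ in the range of $R^\dagger$ is thus annihilated by $E^s_a\otimes F^t_b$ for all such $(s,t,a,b)$. Together with the POVMs $E^s$ and $F^t$, it is a perfect strategy.
\end{proof}

\section{Uncomputability}

We use three known results on Bell scenarios.

\begin{enumerate}
\item[(B1)] There is a computable map from Turing machines $\mathsf M$ to games $G_{\mathsf M}$ such that $\val^*(G_{\mathsf M})=1$ if $\mathsf M$ halts on the empty input, and $\val^*(G_{\mathsf M})\leq1/100$ otherwise.

With $1/2$ in place of $1/100$, this is the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}. The smaller constant follows from parallel repetition, which preserves the value $1$. Indeed, by Yuen's theorem \cite{Yuen}, if a game with $\ell$-bit answers has entangled value at most $1/2$, then its $n$-fold repetition has entangled value $O(\ell\,n^{-1/4}\log n)$.

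\item[(B2)] There is a game $G$ with $\val^*(G)=1$ that has no perfect strategy (Slofstra \cite{Slo}).

\item[(B3)] There is a fixed bipartite scenario in which it is undecidable whether a correlation with real algebraic entries belongs to $\overline\cQ$ (Fu, Miller and Slofstra \cite{FMS}).
\end{enumerate}

We can now state the main result.

\begin{thm}[Uncomputability]\label{thm:main}
From a Turing machine $\mathsf M$, one can compute a two-party game $H_2$ and a three-party game $H_3$ such that:
\begin{itemize}
\item if $\mathsf M$ halts, then $\val(H_2)=\frac{4+\sqrt2}6$ and $\val(H_3)=1$;
\item otherwise, $\val(H_2)\leq\frac{4+\sqrt2}6-10^{-4}$ and $\val(H_3)\leq1-10^{-4}$.
\end{itemize}
For each fixed number $n\geq2$ of parties, no algorithm computes the value of all $n$-party games within an additive error of $4\cdot10^{-5}$.
\end{thm}

\begin{proof}
Take $H_2=G_{\mathsf M}^{(2)}$ and $H_3=G_{\mathsf M}^{(3)}$, with $G_{\mathsf M}$ as in (B1). The claims on $H_2$ follow from \eqref{eq:deficit} and Propositions~\ref{prop:complete} and~\ref{prop:sound}. The claims on $H_3$ follow from Proposition~\ref{prop:three}. An approximation of $\val(H_2)$ within $4\cdot10^{-5}$ would decide the halting problem. Finally, a party with one setting and one outcome applies a fixed channel, so adding such parties does not change the value.
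\end{proof}

\begin{cor}\label{cor:hierarchy}
For two-party games, the following hold.
\begin{enumerate}
\item Deciding whether $\val(H)>c$, given $H$ and a rational $c$, is $\mathsf{RE}$-complete.
\item No algorithm produces, for every $H$, a sequence of upper bounds converging to $\val(H)$.
\item No computable function of $H$ bounds the local dimension needed to come within $10^{-5}$ of $\val(H)$.
\end{enumerate}
\end{cor}

\begin{proof}
In fixed dimensions, the existence of a process and instruments that win with probability above $c$ is a first-order statement over the reals, so it is decidable by Tarski's theorem. Enumerating the dimensions shows that the problem in (1) is in $\mathsf{RE}$. Now fix a rational $c$ with $\tau-10^{-4}<c<\tau-10^{-5}$. Then $\mathsf M$ halts if and only if $\val(H_2)>c$, which completes (1).

A sequence as in (2) for $H_2$ falls below $c$ if and only if $\mathsf M$ does not halt. Running it alongside $\mathsf M$ would decide the halting problem. A bound as in (3) would reduce the test $\val(H_2)>c$ to finitely many dimensions, with the same consequence.
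\end{proof}

\begin{thm}[Non-Closure]\label{thm:closed}
There is a two-party causal inequality whose Tsirelson bound is not attained in any finite dimension. In the corresponding scenario, $\cP$ is not closed.
\end{thm}

\begin{proof}
Let $G$ be as in (B2), and consider the inequality $\Pr[\text{win }G^{(2)}]\leq5/6$. By \eqref{eq:deficit} and Proposition~\ref{prop:complete}, its Tsirelson bound is $\tau$. By Proposition~\ref{prop:attain}, no element of $\cP$ attains it. As $\cP$ is bounded, it cannot be closed.
\end{proof}

\begin{thm}[A Fixed Scenario]\label{thm:fixed}
There is a fixed three-party scenario in which it is undecidable whether a correlation with real algebraic entries belongs to $\overline\cP$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:embedding}, the map $p\mapsto\Lug\otimes p$ is a reduction from the problem in (B3).
\end{proof}

\begin{rem}[Purifiable Processes]\label{rem:pure}
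It has been proposed that only processes with a unitary purification are physical \cite{AFNB}. The Lugano process has one \cite{AFNB}, and keeps it when a shared pure state is added. These are the only processes used for $H_3$ when $\mathsf M$ halts, while the upper bound in the other case holds for all processes. The three-party value therefore remains uncomputable under this restriction.
\end{rem}

\begin{rem}[Size of the Gap]
We have not optimized the constant $10^{-4}$. For two parties, the gap cannot be amplified at will. By Lemma~\ref{lem:basic}(3), every two-party process correlation is bounded by the sum of two correlations, each of which signals in at most one direction. So $\val(H)$ is at most twice the best causally ordered winning probability, and it can be computed up to a factor of $2$.
\end{rem}

\section{Comparison with Other Approaches}

We know of no earlier undecidability or non-closure result for process correlations. We discuss the closest lines of work in turn.

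\subsection{Upper Bounds on Causal Inequalities}

Brukner \cite{Bru} proved that the violation found in \cite{OCB} is optimal for a restricted class of instruments. Liu and Chiribella \cite{LC} removed this restriction. They reduce inequalities in which each party's outcome matters for only one setting to a semidefinite program, and they bound a general inequality by decomposing it into such pieces. Their work also contains the circular trade-off recovered in Proposition~\ref{prop:twoway}. What we add to this trade-off is Lemma~\ref{lem:rigid}, which controls a nearly optimal process with constants independent of the dimension and of the number of settings. By Theorem~\ref{thm:main}, every computable upper bound on $\val$, including theirs, fails to be tight on some two-party game.

\subsection{Bell Scenarios}

All the undecidability in this paper is imported from \cite{JNVWY,FMS}, and the non-closure from \cite{Slo}. Our contribution is the reduction. In those works, the absence of communication is part of the model. It is also an assumption, for certain pairs of parties, in the device-independent certification of the quantum switch by means of a Bell test \cite{LBC}. Here it is deduced from the success of the parties in a communication task.

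\subsection{Products of Processes}

Jia and Sakharwade \cite{JS}, and Gu\'erin, Krumm, Budroni and Brukner \cite{GKBB}, showed that the tensor product of two processes need not be a process, because wires running in opposite directions can close a loop. Our proofs exploit the same obstruction. Their statements concern given process matrices. In Theorem~\ref{thm:embedding}, only the observed correlation is a product, and neither the process nor the instruments are assumed to factor.

\subsection{Structure and Computational Power}

Causally separable processes have recently been identified with circuits whose order is classically controlled \cite{WAB,WP}. These processes violate no causal inequality, so our results concern a different class. Shmueli \cite{Shm} studies what can be computed efficiently \emph{with} a process matrix. We study the complexity of optimizing \emph{over} process matrices, with no bound on their size.

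\subsection{The Many-Worlds Calculus}

In \cite{MW}, the labels are part of a given diagram, and the main result is a complete set of equations between diagrams. Causal inequalities are not considered there. We start from statistics and deduce where the wires of any realization must be disabled. We also keep the amplitudes of different worlds orthogonal, whereas the semantics of \cite{MW} adds those of worlds with the same boundary. This is what turns the normalization of a process into the orthogonality relation of Proposition~\ref{prop:twoway}.

\section{Conclusion}

We have shown that Tsirelson bounds for causal inequalities are uncomputable for every number $n\geq2$ of parties, and that they need not be attained in finite dimension. Both facts follow from one mechanism: a process that signals as much as consistency allows in some worlds cannot carry further messages in others.

Three questions remain. We do not know whether the exact embedding, or undecidability in a fixed scenario, also holds with two parties. The best factor within which the two-party value can be computed is larger than $1$ and at most $2$, and we have not determined it. Finally, our results exclude a general method, and do not prevent the exact solution of particular inequalities such as those of \cite{BAFCB}.

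\end{document}
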